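\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\cmin}{c_{-\infty}}
\newcommand{\cmax}{c_{+\infty}}
\newcommand{\BsrSli}{\text{BSR(SLI)}}

\begin{document}

\title{A Short Decidability Proof for the\\ Bernays--Sch\"onfinkel--Ramsey Fragment\\ with Simple Linear Integer Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

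\begin{abstract}
Horbach, Voigt, and Weidenbach proved that the Bernays--Sch\"onfinkel--Ramsey fragment stays decidable when simple linear integer constraints are added.
We give a proof of about half a page.
The clauses are instantiated with finitely many terms, and the result is read as a formula of plain integer arithmetic in which every uninterpreted atom is an independent propositional variable.
Naming each integer by a term of nearest value turns any solution of this formula into a model.
The proof needs no normal form for constraints, no congruence axioms, and no procedure for combining theories.
With a different choice of names, it also yields the small instantiation sets of the original paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Bernays--Sch\"onfinkel--Ramsey (BSR) fragment, the class of function-free $\exists^*\forall^*$-sentences with equality, has a \textsc{NExpTime}-complete satisfiability problem~\cite{Lewis}.
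Decidability is lost if uninterpreted predicates are mixed freely with linear integer arithmetic~\cite{Halpern}.
Horbach, Voigt, and Weidenbach~\cite{HVW} showed that it is kept if a universally quantified integer variable may only be compared with ground terms, by any of the six usual relations, and with other variables, by $\leq$, $=$, or $\geq$.
They call this fragment \BsrSli.

We reprove their theorem by a direct reduction to quantifier-free linear integer arithmetic.
As an illustration, take the clauses
\[
\begin{array}{r@{\;\;\rightarrow\;\;}l}
	x \leq y \;\wedge\; y \leq c \;\wedge\; P(x) & P(y) \\
	z = d & P(z)
\end{array}
\]
in which $x,y,z$ range over all integers and $c,d$ are unknown integer constants.
We substitute the terms $0$, $c-1$, $c$, $c+1$, $d-1$, $d$, $d+1$ for the variables in all possible ways.
Then we forget that $P$ is a predicate and treat the seven atoms $P(t)$ as unrelated propositional variables.
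One solution of the resulting formula has $c = d = 0$ and makes exactly $P(0)$, $P(c)$, $P(d)$, and $P(c+1)$ true.

This solution is not an interpretation: $P(c+1)$ is true and $P(d+1)$ is false, although $c+1 = d+1$.
Instantiation procedures normally exclude such solutions by congruence reasoning.
Our proof rests on the observation that there is no need to do so.
We give each integer one \emph{name}, a term from the list whose value is nearest to it, and let the integer inherit the truth value of $P$ at its name.
If all positive integers are named $c+1$, then $P$ becomes the set $[0,+\infty)$.
If they are all named $d+1$, it becomes $\{0\}$.
Both choices give a model of the two clauses.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:deciding} contains the complete decidability proof and relates it to earlier ones.
Section~\ref{sec:economical}, which is not needed for decidability, derives the economical instantiation results of~\cite{HVW} by the same argument.
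We close with a discussion in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

We use the setting of~\cite{HVW}.
There is a \emph{base sort} $\cZ$ with variables $x,y,z$ and a \emph{free sort} $\cS$ with variables $u,u'$; the letters $v,w$ stand for variables of either sort.
Ground terms of sort $\cZ$ are formed with $+$ and $-$ from integers and from uninterpreted constants, called \emph{Skolem constants}.
The ground terms of sort $\cS$ are the members of a finite set $\Omega$ of constants.
Each uninterpreted predicate symbol $P$ has a sort $\xi_1\times\dots\times\xi_m$ with $m \geq 0$ and $\xi_i\in\{\cZ,\cS\}$.

\begin{definition}[\BsrSli\ Clauses~\cite{HVW}]\label{def:syntax}
A \emph{\BsrSli\ clause} is an expression $\Lambda \,\|\, \Gamma \to \Delta$ with finite multisets $\Lambda,\Gamma,\Delta$ of the following kinds.
\begin{enumerate}[label=(\roman*)]
	\item $\Lambda$ consists of \emph{constraints} $s \triangleleft t$, $x \triangleleft t$, and $x \trianglelefteq y$.
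	Here $s,t$ are ground terms of sort $\cZ$, the relation $\triangleleft$ is one of $<,\leq,=,\neq,\geq,>$, and $\trianglelefteq$ is one of $\leq,=,\geq$.
	\item $\Gamma$ and $\Delta$ consist of \emph{equations} $s \approx s'$ between variables or constants of sort $\cS$, and of \emph{predicate atoms} $P(s_1,\dots,s_m)$ whose arguments are variables or members of $\Omega$.
\end{enumerate}
The clause stands for the universal closure of $(\bigwedge\Lambda \wedge \bigwedge\Gamma) \to \bigvee\Delta$.
An empty $\Delta$ is written $\Box$.
\end{definition}

An \emph{interpretation} $\cA$ reads $\cZ$ as $\Int$ with its standard arithmetic.
It chooses a nonempty domain $\cS^\cA$, a value $c^\cA$ for each Skolem constant and each member of $\Omega$, and a relation $P^\cA$ for each predicate symbol.
The symbol $\approx$ denotes equality on $\cS^\cA$.
A clause set is \emph{satisfiable} if some interpretation is a model of all its clauses.
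Substitutions act in the ordinary way, also inside predicate atoms.

Throughout, $N$ is a finite \BsrSli\ clause set and $\Omega$ is the set of its free-sort constants, with one constant added if there is none.
We assume that \emph{all arguments of predicate atoms in $N$ are variables}.
This is no restriction: replacing an argument $c \in \Omega$ by a fresh variable $u$ and adding $u \approx c$ to $\Gamma$ gives an equivalent clause.
The step is known as \emph{purification}.

The decidability proof uses one external fact.

\begin{proposition}[\cite{Presburger,Papadimitriou}]\label{prop:lia}
It is decidable, and in fact in NP, whether a Boolean combination of linear equations and inequalities with integer coefficients has a solution in $\Int$.
\end{proposition}

This fact involves neither universal quantifiers nor uninterpreted predicates.
Any decision procedure for \BsrSli\ has to solve such problems, since ground clauses $\Lambda \,\|\, \to \Box$ already express them.

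\section{Deciding \BsrSli}\label{sec:deciding}

The subject of this section is the main theorem of~\cite{HVW}.

\begin{theorem}[{\cite[Theorem~4]{HVW}}]\label{thm:main}
There is an algorithm that decides whether a given finite \BsrSli\ clause set is satisfiable.
\end{theorem}

The original proof first brings the clauses into a normal form.
It then eliminates base-sort variables by a model construction based on interval partitions, and free-sort variables by a second model construction.
Finally, it invokes a decision procedure for ground clauses that mix arithmetic with uninterpreted predicates.
The shortest earlier argument we know for the full fragment is an adaptation of the method of Bradley, Manna, and Sipma~\cite{BMS} and of Ge and de Moura~\cite{GeMoura}, who project the integers monotonically onto the values of finitely many terms.
It has two stages.
Ackermann's reduction~\cite{Ackermann} or theory combination~\cite{NelsonOppen} leads from arithmetic to a first-order model of the ground instances, and the projection leads from there to a model of the clauses.

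We take the monotone projection from~\cite{BMS,GeMoura}, but let it return a \emph{term} instead of a value.
The intermediate first-order model is then unnecessary, and a single construction handles both sorts and the predicates.
This use of terms has two precedents.
Ong and Wagner~\cite{OngWagner} reduce the Horn case, even at higher order, to finitely many finite structures built from the ground terms.
Bryant, German, and Velev~\cite{BGV} avoid congruence axioms in quantifier-free formulas by if-then-else terms that select one of several applications with equal arguments.
In our reduction the selection occurs only in the proof and leaves no trace in the formula.

\subsection{Instances as Arithmetic Formulas}

\begin{definition}[Instances]\label{def:instances}
Let
\[
	T_\cS := \Omega
	\qquad\text{and}\qquad
	T_\cZ := \{0\} \cup \{\, t-1,\ t,\ t+1 \mid \text{$t$ is ground and some $x \triangleleft t$ occurs in $N$} \,\}.
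\]
The set $F_N$ consists of all clauses $C\sigma$ such that $C \in N$ and $\sigma$ replaces every variable of sort $\xi$ by a term from $T_\xi$.
\end{definition}

\begin{definition}[Valuations and Solutions]\label{def:solution}
A \emph{valuation} $\alpha$ assigns an integer to each Skolem constant and to each member of $\Omega$, and a truth value to each ground atom $P(t_1,\dots,t_m)$.
It evaluates ground terms and constraints as usual and reads $\approx$ as equality of integers.
A \emph{solution} of a set of ground clauses is a valuation that makes all of them true.
\end{definition}

Syntactically different predicate atoms receive their truth values independently, even if their arguments have equal values.

\subsection{From Solutions to Models}

\begin{lemma}\label{lem:main}
$N$ is satisfiable if and only if $F_N$ has a solution.
\end{lemma}
\begin{proof}
A model $\cA$ of $N$ satisfies every clause of $F_N$.
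Number the elements of $\{c^\cA \mid c \in \Omega\}$ and let $\alpha(c)$ be the number of $c^\cA$.
Copy from $\cA$ the values of the Skolem constants and the truth values of the ground predicate atoms.
Then $\alpha$ is a solution.

Conversely, let $\alpha$ be a solution.
For each sort $\xi$ and each integer $a$, fix a \emph{name} $\nu_\xi(a) \in T_\xi$, namely a term whose value under $\alpha$ is nearest to $a$, with ties broken arbitrarily.
Define $\cA$ by $\cS^\cA := \{\alpha(c) \mid c \in \Omega\}$, by $c^\cA := \alpha(c)$ for all constants, and, for $P : \xi_1\times\dots\times\xi_m$, by
\begin{equation}\label{eq:model}
	\langle a_1,\dots,a_m\rangle \in P^\cA
	\quad :\Longleftrightarrow\quad
	\text{$\alpha$ makes $P\bigl(\nu_{\xi_1}(a_1),\dots,\nu_{\xi_m}(a_m)\bigr)$ true.}
\end{equation}
Suppose that $\cA$ and a variable assignment $\beta$ falsify a clause $C = \Lambda \,\|\, \Gamma \to \Delta$ of $N$.
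Let $\sigma$ replace each variable $v$ of sort $\xi$ by $\nu_\xi(\beta(v))$.
Then $C\sigma \in F_N$.
We show that $\alpha$ falsifies $C\sigma$, which is a contradiction.

\emph{The atoms in $\Gamma$ and $\Delta$ keep their truth values.}
For predicate atoms this is~\eqref{eq:model}, since their arguments are variables.
For equations it holds because every element of $\cS^\cA$ is the value of a term in $T_\cS$, so that $\alpha(u\sigma) = \beta(u)$.

\emph{The constraints in $\Lambda$ stay true.}
Ground constraints are unaffected.
Put $\pi(a) := \alpha(\nu_\cZ(a))$, so that $\alpha(x\sigma) = \pi(\beta(x))$.
The map $\pi$ is monotone: if $\pi(a) > \pi(b)$, then $a \neq b$, and nearness gives $a \geq \frac12(\pi(a)+\pi(b)) \geq b$.
Hence every $x \trianglelefteq y$ stays true.
For a constraint $x \triangleleft t$, let $r := \alpha(t) = t^\cA$.
The monotone map $\pi$ fixes $r-1$, $r$, and $r+1$, as these are values of terms in $T_\cZ$.
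So it maps each of $(-\infty,r-1]$, $\{r\}$, and $[r+1,+\infty)$ into itself, and $x \triangleleft t$ stays true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the finite set $F_N$.
Regard the Skolem constants and the members of $\Omega$ as integer unknowns, and $\approx$ as $=$.
Replace each predicate atom $A$ by the equation $p_A = 0$, with a new unknown $p_A$.
By Lemma~\ref{lem:main}, the resulting formula is solvable in $\Int$ exactly if $N$ is satisfiable.
Now apply Proposition~\ref{prop:lia}.
\end{proof}

\begin{remark}
If $N$ has length $n$, then $F_N$ can be written down in time $2^{O(n \log n)}$.
The proof therefore places the problem in \textsc{NExpTime}, which matches the lower bound for BSR alone~\cite{Lewis}.
\end{remark}

\begin{remark}
Lemma~\ref{lem:main} depends on purification and on the restriction of $\trianglelefteq$.
For $c,d \in \Omega$, the unpurified clauses $P(c)$, $\neg P(d)$, $c \approx d$ have a solution but no model.
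Likewise, the clause $x < y \,\|\, \to \Box$, which lies outside \BsrSli, has no model, while its only instance over $T_\cZ = \{0\}$ is true.
\end{remark}

\section{Economical Instantiation}\label{sec:economical}

Beyond decidability, it is shown in~\cite{HVW} that far fewer instances suffice.
A variable needs only the terms that reach it through shared argument positions and through constraints $x \leq y$.
Moreover, one may use only lower bounds or only upper bounds, and make this choice separately for each variable.
Tracking argument positions goes back to~\cite{GeMoura}.
One-sided test points come from quantifier elimination~\cite{LoosWeispfenning} and were used for clause instantiation by Echenim and Peltier~\cite{EchenimPeltier}.
We obtain these refinements by changing the names in the proof of Lemma~\ref{lem:main}.

\subsection{Lower Bounds and Argument Positions}

Rename variables so that no two clauses of $N$ share one.
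Read $x < t$ as $x \leq t-1$ and $x > t$ as $t+1 \leq x$.
Read $=$ as the conjunction of $\leq$ and $\geq$, and $\neq$ as the disjunction of $<$ and $>$.
Every non-ground constraint thereby becomes an $\wedge$-$\vee$-combination of constraints $t \leq x$, $x \leq t$, and $x \leq y$ with $t$ ground.
We call these the \emph{basic constraints} of $N$.
Let $\cmin$ be a fresh Skolem constant.

\begin{definition}[Admissible Families]\label{def:admissible}
A family $\cI$ that assigns to each variable $v$ of $N$ a finite nonempty set $I_v$ of ground terms of the sort of $v$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
	\item\label{adm:pos} $I_v = I_w$ whenever $v$ and $w$ occur in $N$ at the same argument position of the same predicate symbol.
	\item\label{adm:base} $\cmin \in I_x$ for every base-sort variable $x$. Moreover, $t \in I_x$ for every basic constraint $t \leq x$, and $I_x \subseteq I_y$ for every basic constraint $x \leq y$.
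	\item\label{adm:free} $c \in I_u$ whenever $u \approx c$ or $c \approx u$ with $c \in \Omega$ occurs in the part $\Gamma$ of a clause. If $u$ has any other occurrence in an equation, then $I_u = \Omega$.
\end{enumerate}
Let $\Psi$ consist of the clauses $\cmin > t \,\|\, \to \Box$ for all basic constraints $x \leq t$.
The set $F_N^\cI$ consists of $\Psi$ and of all $C\sigma$ with $C \in N$ and $v\sigma \in I_v$ for every variable $v$ of $C$.
\end{definition}

To compute an admissible family, start from the required members and propagate them along the required inclusions and equalities.
Then put one fixed member of $\Omega$ into every set that is still empty.

\begin{example}
For the clauses of Section~\ref{sec:intro} we may take $I_x = I_y = I_z = \{\cmin, d\}$.
The set $\Psi$ says that $\cmin \leq c$ and $\cmin \leq d$.
There are $6$ instances, compared with $56$ in $F_N$.
\qed
\end{example}

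\begin{lemma}\label{lem:economical}
Let $\cI$ be admissible.
Then $N$ is satisfiable if and only if $F_N^\cI$ has a solution.
\end{lemma}
\begin{proof}
A model of $N$ satisfies $F_N^\cI$ once $\cmin$ is given a small enough value.
It then yields a solution as in Lemma~\ref{lem:main}.

Conversely, let $\alpha$ be a solution.
For each set $I$ in the family and each integer $a$, fix a name $\nu_I(a) \in I$.
For the free sort, take a term of nearest value as before.
For the base sort, take a term of greatest value in
\[
	K_I(a) := \{\cmin\} \cup \{\, t \in I \mid \alpha(t) \leq a \,\}.
\]
Define $\cA$ as in Lemma~\ref{lem:main}, except that in~\eqref{eq:model} the $i$-th argument of $P$ is named by $\nu_{I_v}$, where $v$ is a variable that occurs at this position in $N$.
By~\ref{adm:pos}, the choice of $v$ does not matter.

Suppose that $\cA$ and $\beta$ falsify a clause $C = \Lambda \,\|\, \Gamma \to \Delta$ of $N$, and put $v\sigma := \nu_{I_v}(\beta(v))$.
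Again we pass from $C$ under $\cA,\beta$ to $C\sigma \in F_N^\cI$ under $\alpha$.
Predicate atoms keep their truth values by construction.
An equation in $\Gamma$ between a variable $u$ and a constant $c$ stays true, because $c \in I_u$ and $\beta(u) = \alpha(c)$ give $\alpha(u\sigma) = \alpha(c)$.
Every other equation keeps its truth value, because $I_u = \Omega$, and hence $\alpha(u\sigma) = \beta(u)$, for each of its variables $u$.
Ground constraints are unaffected.
Finally, by~\ref{adm:base}, a basic constraint that is true under $\cA,\beta$ stays true:
\begin{itemize}
	\item $t \leq x$ does, since $t$ belongs to $K_{I_x}(\beta(x))$;
	\item $x \leq t$ does, since all terms in $K_{I_x}(\beta(x))$ have value at most $\alpha(t)$, where $\Psi$ covers $\cmin$;
	\item $x \leq y$ does, since $K_{I_x}(\beta(x)) \subseteq K_{I_y}(\beta(y))$.
\end{itemize}
The same follows for $\wedge$-$\vee$-combinations, and so for all of $\Lambda$.
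Thus $\alpha$ falsifies $C\sigma$, a contradiction.
\end{proof}

The three cases at the end parallel those used in~\cite{EchenimPeltier} for conjunctions of inequalities.

\subsection{Choosing Bounds Variable by Variable}

\begin{corollary}\label{cor:single}
Let $\cI$ be admissible and let $v$ be a variable, of either sort, in a clause $C \in N$.
Then $N$ is satisfiable if and only if
$N_v := (N \setminus \{C\}) \cup \{\, C[v/t] \mid t \in I_v \,\} \cup \Psi$
is satisfiable.
\end{corollary}
\begin{proof}
A model of $N$ with a small enough value for $\cmin$ is a model of $N_v$.
A model of $N_v$ satisfies $F_N^\cI$ and so yields a solution.
Lemma~\ref{lem:economical} then shows that $N$ is satisfiable.
\end{proof}

If $v$ has the free sort, then $\Psi$ can be dropped, since $\cmin$ occurs nowhere else in $N_v$.

Reversing the order of the integers gives dual versions of Lemma~\ref{lem:economical} and Corollary~\ref{cor:single}.
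Condition~\ref{adm:base} then asks for a fresh $\cmax \in I_x$, for $t \in I_x$ if $x \leq t$ is a basic constraint, and for $I_y \subseteq I_x$ if $x \leq y$ is one.
The axioms say that $t \leq \cmax$ for every basic constraint $t \leq x$.
After each base-sort argument $t$ has been replaced by a fresh variable $x$ with the constraint $x = t$, the set $N_v$ is again in \BsrSli.
Hence the direction can be chosen anew for the next variable.

\begin{remark}
These statements contain the three elimination lemmas of~\cite{HVW} (Lemmas~14, 17, and~21 of the extended version).
For a clause set in the normal form used there, the sets $\cI_{\Downarrow(v)}$ satisfy \ref{adm:pos}--\ref{adm:free} by their definition, where a variable introduced by purification receives the set of its argument position.
The sets $\cI_{\Uparrow(x)}$ satisfy the dual conditions.
The axioms used there place $\cmin$ below all other base-sort constants, and so they imply $\Psi$.
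They also allow the constant $\cmin$ of an earlier step to be reused.
This case follows by giving our fresh constant the same value as the old one, and likewise for $\cmax$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Decidability of \BsrSli\ follows from one model construction, equation~\eqref{eq:model}, together with the decidability of linear integer constraints.
The names do two jobs at once: they extend finitely many truth values to all integers, and they settle conflicts between terms of equal value.
All that has to be checked is that passing to names keeps a falsified clause falsified.
Nearest names make this check shortest, while rounding to one side gives the smaller instantiation sets.

We have not revisited the translations in~\cite{HVW} of stratified function symbols and of additional background theories.
Nor do we claim that omitting congruence reasoning makes a solver faster.
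Lemmas~\ref{lem:main} and~\ref{lem:economical} show that it is not needed for correctness, but it may still help to prune the search.

\end{document}
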